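\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tk}{\widetilde{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nm}{\mathrm{N}}

\title{Sup Norms of Metaplectic Eigenfunctions}
\author{Claude}
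\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected, absolutely almost simple group over a totally complex field, and $\psi$ a Hecke-Maass form on a metaplectic cover of $G$ of arbitrary degree.  We prove a power saving over the local bound for the sup norm of $\psi$ on compact sets.  The saving is explicit, and does not decay with the rank of $G$ if the spectral parameter is regular.  This solves the sup norm problem for a large class of non-congruence lattices, including every subgroup of finite index in $SL_N(\cO)$ when $N \ge 3$ and $\cO$ is the ring of integers of such a field.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact Riemannian manifold, and let $\psi$ satisfy $\Delta \psi = \lambda^2 \psi$ and $\| \psi \|_2 = 1$.  The simplest measure of the concentration of $\psi$ is its sup norm, for which Avakumovi\'c \cite{A} and Levitan \cite{L} proved
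\[
\| \psi \|_\infty \ll \lambda^{(\dim M - 1)/2}.
\]
Zonal spherical harmonics attain this bound, while in negative curvature B\'erard \cite{Be} gains a factor of $(\log \lambda)^{1/2}$.  On a locally symmetric space $Y$ of noncompact type it is natural to take $\psi$ to be a Maass form, meaning an $L^2$-normalised eigenfunction of all invariant differential operators.  If $\nu$ is its spectral parameter and $\Omega \subset Y$ is compact, the corresponding local bound is
\begin{equation}
\label{local}
\| \psi|_\Omega \|_\infty \ll \beta(\nu)^{1/2}, \qquad \beta(\nu) = \prod_{\alpha > 0} (1 + |\langle \alpha, \nu \rangle|)^{m(\alpha)},
\end{equation}
where $m(\alpha)$ is the multiplicity of the restricted root $\alpha$; see Sarnak \cite{Sa} and Marshall \cite{Ma2}.  The sup norm problem asks for a power saving in (\ref{local}) when $Y$ is arithmetic and $\psi$ is also a Hecke eigenfunction.

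For congruence lattices much is known.  Iwaniec and Sarnak \cite{IS} introduced arithmetic amplification to treat hyperbolic surfaces.  Their theorem has been extended to $GL_2$ over number fields \cite{BHM, BHMM}, to $Sp_4$ \cite{BP}, and to $PGL_N$ over $\Q$ and $\Q(i)$ \cite{BMa, MZ}.  Marshall \cite{Ma2} obtains an unspecified saving for most quasi-split real groups, including the complex ones, when the components of $\nu$ on the different simple factors are of polynomially comparable size.  The other classical source of Hecke eigenfunctions is the theory of metaplectic groups.  Here there are results for the double cover of $SL_2$, that is for half-integral weight \cite{Ki, St}, but we know of no power saving in (\ref{local}) for any cover of degree $n \ge 3$.  Such covers are built from the $n$-th roots of unity in the ground field (see \cite[\S 4]{PR}), which is therefore totally complex, and the lattices they define are in general not congruence subgroups.  In this paper we solve the sup norm problem for these covers.

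Let $F$ be a totally complex number field with ring of integers $\cO$, and let $G$ be a simply connected, absolutely almost simple group over $F$ with Coxeter number $h$.  Let $Y$ be a locally symmetric space attached to a cover of $G$ of degree $n \ge 1$.  The definitions of $Y$ and its Hecke operators are recalled in Section \ref{notation}.  A spectral parameter $\nu$ has a component $\nu_v$ at each infinite place $v$, and we set
\[
\Lambda = \prod_v (1 + \| \nu_v \|).
\]
For $\eta > 0$, we call $\nu$ \emph{$\eta$-regular} if $1 + |\langle \alpha, \nu_v \rangle| \ge \eta \| \nu_v \|$ for every $v$ and every root $\alpha$ at $v$.  We put $s = 1$ if $F$ is a CM field and $s = [F:\Q] - 1$ otherwise.  We put $b = 2$ if $G$ has type $E_8$ and $b = 1$ otherwise.

\begin{theorem}
\label{main}

Let $\psi$ be a Hecke-Maass form on $Y$ with spectral parameter $\nu$, and let $\Omega \subset Y$ be compact.  The bound
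\begin{equation}
\label{subconv}
\| \psi|_\Omega \|_\infty \ll \beta(\nu)^{1/2} \Lambda^{-\delta + \epsilon}
\end{equation}
holds with the following values of $\delta$.

\begin{enumerate}[(a)]

\item For all $\nu$, with $\delta = 1/(4 + 16n(h-1) + 8nbs)$.

\item For $\eta$-regular $\nu$, with $\delta = 1/(2 + 8n + 8nbs)$.

\end{enumerate}
The implied constant depends on $Y$, $\Omega$, $\eta$ and $\epsilon$, but not on $\psi$.

\end{theorem}

No temperedness is assumed at any place.  Over a CM field, such as a cyclotomic field, the saving in (b) is $1/(16n+2)$ for all $G$ not of type $E_8$.  When $n = 1$, the theorem makes the saving of \cite{Ma2} explicit for these groups and removes the condition on the relative sizes of the $\nu_v$.

Bass, Milnor and Serre \cite{BMS} showed that metaplectic covers account for the whole failure of the congruence subgroup property in $SL_N$, $N \ge 3$.  Together with Theorem \ref{main}, this allows us to drop the congruence hypothesis altogether.

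\begin{cor}
\label{noncong}

Let $N \ge 3$, let $\Gamma$ be any subgroup of finite index in $SL_N(\cO)$, and let $Y$ be the associated locally symmetric space.  The discrete spectrum of $L^2(Y)$ has an orthonormal basis of Maass forms that satisfy the bounds of Theorem \ref{main}, with $n$ equal to the number of roots of unity in $F$.

\end{cor}

The same proof applies to the arithmetic subgroups of any $G$ whose congruence kernel is finite and central.

In type $A_1$ the local bound is $\Lambda$, and a finer count of Hecke returns roughly doubles the saving.

\begin{theorem}
\label{rankone}

If $F$ is a CM field and $G$ is the norm one group of a quaternion algebra over $F$, possibly split, then
\[
\| \psi|_\Omega \|_\infty \ll \Lambda^{1 - 1/(8n+2) + \epsilon}.
\]

\end{theorem}

For example, take $F = \Q(\sqrt{-3})$ and consider the forms on hyperbolic 3-space that transform under the principal congruence subgroup $\Gamma(3)$ by Kubota's cubic residue symbol \cite{Ku, D}.  A Hecke-Maass form of this kind with eigenvalue $1 + t^2$, $t \ge 1$, is $O(t^{25/26 + \epsilon})$ on compact sets.

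The proofs use the amplification method of \cite{IS}.  Most Hecke correspondences act by zero on genuine metaplectic forms, and we use those attached to the $n$-th power of a coroot.  We take only one prime of $F$ above each split rational prime.  This forces the trace of a Hecke return either to equal that of the identity or to stay away from the real axis, and in both cases the return stays away from the stabiliser of the point we are studying.  The idea of choosing Hecke operators whose support avoids the stabiliser appears in \cite{Ma2}, and the rigidity of nearly real algebraic numbers is exploited for $GL_2$ in \cite{BHM, BHMM}.  Because our Diophantine argument involves a single trace, its cost does not grow with $G$.

\begin{remark}

We do not treat double covers over fields with a real place, and when $Y$ is noncompact we do not estimate $\psi$ in the cusps.

\end{remark}

\section{Notation}
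\label{notation}

We write $v$ for the infinite places of $F$ and $\p$, $\q$ for its primes.  For each $v$ we fix an embedding $y \mapsto y_v$ of $F$ in $\C$, so that $|\Nm y| = \prod_v |y_v|^2$.  Let $G_\infty = \prod_v G_v$, where $G_v = G(F_v)$, and choose a maximal compact subgroup $K_\infty = \prod_v K_v$.  Let $\ga_v \subset i \operatorname{Lie}(K_v)$ be a maximal abelian subspace, equipped with the Killing norm and with Weyl group $W$.  All restricted roots have multiplicity 2.  If $g \in G_\infty$ and $g_v \in K_v \exp(H_v) K_v$ with $H_v \in \ga_v$, we define
\[
d_v(g) = \| H_v \|, \qquad d(g) = \prod_v d_v(g).
\]
We let $\varphi_\xi$ be the spherical function with parameter $\xi$, normalised so that it is tempered for real $\xi$.  A Maass form has spectral parameter $\nu$ if it has the same eigenvalues as $\varphi_\nu$.

Let $\theta$ be the highest root of $G$, let $\theta^\vee$ be its coroot, and let $\rho$ be the half sum of the positive roots.  We fix a nontrivial self-dual representation $\sigma : G \rightarrow SL_m$ over $F$ whose weights $\varpi$ all satisfy
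\begin{equation}
\label{level}
|\langle \varpi, \theta^\vee \rangle| \le b.
\end{equation}
To obtain one, take a fundamental representation whose highest weight pairs to $b$ with $\theta^\vee$.  This may be the standard representation in the classical types, and the one of dimension $7$, $26$, $27$, $56$ or $248$ in the exceptional types.  Realise it over a splitting field, restrict scalars to $F$, and add the dual.  The bound (\ref{level}) survives because diagram automorphisms fix $\theta$.  The kernel of $\sigma$ is finite.

Let $\A_f$ be the finite adeles of $F$.  By a cover of $G$ of degree $n$ we mean a topological central extension
\[
1 \longrightarrow \mu \longrightarrow \tG_f \overset{\pi}{\longrightarrow} G(\A_f) \longrightarrow 1
\]
with $|\mu| = n$, together with a lift of $G(F)$ to a subgroup of $\tG_f$.  Nothing is lost by omitting the infinite places, as $G_\infty$ is connected and simply connected.  We put $\tG = G_\infty \times \tG_f$, choose a compact open subgroup $U \subset \tG_f$, and define
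\[
Y = G(F) \backslash \tG / K_\infty U.
\]
Dividing $\tG_f$ by $U \cap \mu$ does not change $Y$.  We shall therefore assume that $U \cap \mu = 1$, and use only that $|\mu|$ divides $n$.  Then $\pi$ identifies $U$ with a compact open subgroup $K_f \subset G(\A_f)$, and we write $\tk \in U$ for the element above $k \in K_f$.  Haar measures are chosen so that $U$ and $K_f$ have volume 1.  For a function $f$ on $\tG$, or on one of its factors, we set
\[
R(f) \psi(x) = \int f(g) \psi(xg) dg, \qquad f^*(g) = \overline{f(g^{-1})}.
\]

Choose a finite set $S$ of primes, containing those that divide $n$, such that $G$ extends to a reductive group scheme away from $S$, the map $\sigma$ extends to this model, and $K_f = K_S \times \prod_{\p \notin S} G(\cO_\p)$.  Let $E$ be a finite Galois extension of $\Q$ that contains $F$ and the $2n$-th roots of unity and splits $G$.  For each rational prime $p$ that splits completely in $E$ and lies under no prime of $S$, we choose \emph{exactly one} prime $\p$ of $F$ above $p$, and we let $\cP$ be the set of these primes.

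If $\p \in \cP$ then $G$ is split over $\cO_\p$, and after choosing a split maximal torus we may define $t_\p = \theta^\vee(p) \in G(F_\p)$.  Let $a_\p \in \tG_f$ be the $n$-th power of any lift of $t_\p$, and define
\[
T_\p = \vol(U a_\p U)^{-1/2} \, 1_{U a_\p U}.
\]
A Hecke-Maass form is a Maass form $\psi \in L^2(Y)$ that is an eigenfunction of $R(T_\p)$ for all $\p \in \cP$.  As the unramified Hecke algebras of a cover are commutative \cite{Mc}, this includes every $K_\infty U$-fixed unit vector in an irreducible subrepresentation of $L^2(G(F) \backslash \tG)$.

All of these choices are regarded as part of the data defining $Y$.  Implied constants may depend on them and on $\Omega$, $\eta$ and $\epsilon$, but never on $\psi$ or on a varying prime or ideal.

\section{Amplification of point values}
\label{amp}

This section contains the proof of Theorem \ref{main}.  The test function we use is supplied by the next two propositions, which are proved in Sections \ref{hecke} and \ref{kernel} respectively.

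\begin{prop}
\label{finiteamp}

Let $\psi$ be a Hecke-Maass form.  For every $\p \in \cP$ there is a compactly supported, $U$-biinvariant function $\tau_\p$ on $\tG_f$ with the following properties.

\begin{enumerate}[(a)]

\item $\tau_\p^* = \tau_\p$ and $R(\tau_\p) \psi = \psi$.

\item If $\tau_\p(g) \neq 0$, then $\pi(g)$ lies in $K_f G(F_\p)$ but not in $K_f$, and $\sigma(\pi(g)_\p) \in \p^{-2nb} M_m(\cO_\p)$.

\item $\| \tau_\p \|_1 \ll \Nm \p^{2n(h-1)}$, $\| \tau_\p \|_2 \ll 1$, and $\| \tau_\p * \tau_\q \|_2 \ll 1$ for all $\q \in \cP$.

\end{enumerate}

\end{prop}

\begin{prop}
\label{archamp}

There is a compact set $B \subset G_\infty$ with the following property.  For any Maass form $\psi$ with spectral parameter $\nu$, there is $k^0 \in C^\infty_0(G_\infty)$ such that $R(k^0) \psi = \psi$, and such that $k = k^0 * (k^0)^*$ is supported in $B$ and satisfies
\[
k(g) \ll \beta(\nu) (1 + \Lambda d(g))^{-\kappa}.
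\]
Here $\kappa = 1/2$ in general, and $\kappa = h-1$ if $\nu$ is $\eta$-regular.

\end{prop}

Fix a positive integer $c$ such that $|\tr \sigma(g_v) - m| < c$ for all $g \in B$ and all $v$.  After adding the primes dividing $c$ to $S$ and shrinking $K_S$, we may assume that
\begin{equation}
\label{neat}
\sigma(K_f) \subset 1 + c M_m(\widehat{\cO}).
\end{equation}
Indeed, formula (\ref{Tformula}) below shows that the pullback of $\psi$ to the resulting finite cover of $Y$ is still an eigenfunction of the remaining $T_\p$.  By strong approximation we have $\tG_f = G(F) \mu U$.  There is therefore a compact set $\Omega_\infty \subset G_\infty$ such that every point above $\Omega$ is represented by some $(x, \zeta) \in \Omega_\infty \times \mu$, and we fix such a pair.

If $\gm$ is an integral ideal whose prime factors all lie in $\cP$, we define the set of Hecke returns
\[
\cR(\gm) = \{ \gamma \in G(F) \, | \, \sigma(\gamma) \in 1 + c \gm^{-1} M_m(\cO), \; \sigma(\gamma) \neq 1, \; x^{-1} \gamma x \in B \}.
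\]
Our control of these returns comes from the following Diophantine lemma.

\begin{lemma}
\label{nonreal}

If $y \in \gm^{-1}$ is nonzero and $|y_v| < 1$ for all $v$, then $\prod_v |\im y_v| \gg \Nm \gm^{-s}$.

\end{lemma}

\begin{proof}

As $0 < |\Nm y| < 1$, the element $y$ is not integral, and so it has negative valuation at some $\p \in \cP$.  By the definition of $\cP$, it is integral at all other primes above $p$.  The prime of $\Q(y)$ below $\p$ thus has only one extension to $F$.  Because $p$ splits completely in $F$, this forces $\Q(y) = F$.  If $D = [F : \Q]$, the $D$ complex conjugates $y_1, \ldots, y_D$ of $y$ are therefore distinct.

If $F$ is a CM field, it follows that $y - \overline{y}$ is a nonzero element of $(\gm \overline{\gm})^{-1}$.  Taking norms gives $\prod_v |2 \im y_v|^2 \ge \Nm \gm^{-2}$, as required.

In general, Gauss's lemma shows that the coefficients of $\prod_i (X - y_i)$ generate the norm of the fractional ideal $(1,y) \subset \gm^{-1}$.  The polynomial $\Nm \gm \prod_i (X - y_i)$ thus has integer coefficients and distinct roots, and its discriminant gives
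\[
\Nm \gm^{2D - 2} \prod_{i < j} |y_i - y_j|^2 \ge 1.
\]
We keep the factors coming from the pairs $\{ y_v, \overline{y_v} \}$, and bound each of the others by 4.

\end{proof}

For $\gamma \in \cR(\gm)$, define $y(\gamma) = (\tr \sigma(\gamma) - m)/c$.  We have $y(\gamma) \in \gm^{-1}$, and our choice of $c$ gives $|y(\gamma)_v| < 1$ for all $v$.

\begin{lemma}
\label{gap}

Every $\gamma \in \cR(\gm)$ satisfies
\begin{equation}
\label{imbound}
d(x^{-1} \gamma x) \gg \prod_v |\im y(\gamma)_v|
\end{equation}
and $d(x^{-1} \gamma x) \gg \Nm \gm^{-s}$, uniformly for $x \in \Omega_\infty$.

\end{lemma}

\begin{proof}

Put $g = x^{-1} \gamma x$.  Because $\sigma$ is self-dual, its trace is real on $K_v$.  As $g$ lies in the compact set $B$, we deduce that $\im \tr \sigma(g_v) \ll d_v(g)$, which gives (\ref{imbound}).  If $y(\gamma) \neq 0$, the second bound follows from Lemma \ref{nonreal}.

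Suppose that $y(\gamma) = 0$, so that $\tr \sigma(g_v) = m$ for all $v$.  Give $\C^m$ a Hermitian inner product invariant under $\sigma(K_v)$, and let $g_v \in K_v \exp(H) K_v$.  The singular values of $\sigma(g_v)$ are $e^{\varpi(H)}$, where $\varpi$ runs over the weights of $\sigma$ with multiplicity.  These weights sum to zero, and so the Hilbert-Schmidt norm satisfies
\[
\| \sigma(g_v) - 1 \|^2 = \sum_\varpi e^{2 \varpi(H)} - 2 \re \tr \sigma(g_v) + m = \sum_\varpi ( e^{2 \varpi(H)} - 1 ) \ll \| H \|^2.
\]
After conjugating by $x_v$, we see that each entry $u$ of $\sigma(\gamma) - 1$ satisfies $u_v \ll d_v(g)$ for all $v$.  One of these entries is a nonzero element of $\gm^{-1}$, and for it we have $\prod_v |u_v|^2 \ge \Nm \gm^{-1}$.  Hence $d(g) \gg \Nm \gm^{-1/2}$.

\end{proof}

We may now carry out the amplification.  Let $L$ be large, let $\cP_L = \{ \p \in \cP \, | \, \Nm \p \le L \}$, and put $P = |\cP_L|$.  The Chebotarev density theorem gives $P \gg L / \log L$.  Define
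\[
\omega = \sum_{\p \in \cP_L} \tau_\p, \qquad f = k^0 \otimes \omega,
\]
so that $R(f) \psi = P \psi$.  If $z = (x, \zeta)$, we have
\[
P \psi(z) = \int_{G(F) \backslash \tG} \psi(g) \sum_{\gamma \in G(F)} f(z^{-1} \gamma g) dg.
\]
We apply Cauchy-Schwarz and unfold.  As $\zeta$ is central and $\omega^* = \omega$, the result is
\begin{equation}
\label{pretrace}
P^2 |\psi(z)|^2 \ll \sum_{\gamma \in G(F)} |k(x^{-1} \gamma x)| \, |\omega * \omega(\gamma)|.
\end{equation}

Proposition \ref{finiteamp}(b) shows that the functions $\tau_\p$ have disjoint supports, so that
\[
\| \omega * \omega \|_\infty \le \| \omega \|_2^2 = \sum_{\p \in \cP_L} \| \tau_\p \|_2^2 \ll P.
\]
The finitely many $\gamma$ with $\sigma(\gamma) = 1$ therefore contribute $O(\beta(\nu) P)$ to (\ref{pretrace}).

Any other $\gamma$ that contributes lies in the support of $\tau_\p * \tau_\q$ for some $\p, \q \in \cP_L$.  By (\ref{neat}) and Proposition \ref{finiteamp}(b), it belongs to $\cR( (\p \q)^{2nb} )$.  Lemma \ref{gap} and Proposition \ref{archamp} then give
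\[
k(x^{-1} \gamma x) \ll \beta(\nu) ( L^{4nbs} / \Lambda )^\kappa.
\]
If two elements $\gamma, \gamma' \in G(F) \cap x B x^{-1}$ have the same image in $\tG_f / U$, then $\gamma^{-1} \gamma'$ lies in the lattice $G(F) \cap K_f$ and in a fixed compact subset of $G_\infty$.  Each coset of $U$ thus contains $O(1)$ such elements, and
\[
\sum_{\gamma \in G(F) \cap x B x^{-1}} |\omega * \omega(\gamma)| \ll \| \omega \|_1^2 \ll P^2 L^{4n(h-1)}.
\]
Inserting these estimates in (\ref{pretrace}), we obtain
\begin{equation}
\label{final}
|\psi(z)|^2 \ll \beta(\nu) \left( L^{-1 + \epsilon} + L^{4n(h-1)} ( L^{4nbs} / \Lambda )^\kappa \right).
\end{equation}

By (\ref{local}) we may assume that $\Lambda$ is large, and we choose $L = \Lambda^{2\delta}$.  In case (a) we have $\kappa = 1/2$ and $\Lambda = L^{2 + 8n(h-1) + 4nbs}$, and the second term in (\ref{final}) equals $L^{-1}$.  In case (b) we have $\kappa = h-1$ and $\Lambda = L^{1 + 4n + 4nbs}$, and it equals $L^{-(h-1)} \le L^{-1}$.  This proves Theorem \ref{main}.

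\section{Bounds for groups of type $A_1$}
\label{A1}

We keep the notation of Section \ref{amp}, and turn to Theorem \ref{rankone}.  Let $F$ be a CM field, and let $G$ be the norm one group of the quaternion algebra with basis $1, I, J, IJ$, where $I^2 = A_1$ and $J^2 = A_2$ are nonzero elements of $\cO$ and $IJ = -JI$.  We take $\sigma$ to be left multiplication, written in this basis.  We have $m = 4$, $h = 2$ and $b = s = 1$.  Every $\nu$ is $\eta$-regular for a fixed $\eta$, so that $\kappa = 1$.  The gain over Theorem \ref{main} comes from showing that few returns are as close as Lemma \ref{gap} allows.

\begin{prop}
\label{count}

We have
\[
\sum_{\gamma \in \cR(\gm)} d(x^{-1} \gamma x)^{-1} \ll \Nm \gm^{2 + \epsilon}
\]
uniformly for $x \in \Omega_\infty$.

\end{prop}

\begin{proof}

Put $M = \Nm \gm$.  We first show that the fibres of $\gamma \mapsto y(\gamma)$ have size $O(M^{1+\epsilon})$.  Write $\gamma = x_0 + x_1 I + x_2 J + x_3 IJ$.  The $x_j$ are entries of $\sigma(\gamma)$, so they lie in $\gm^{-1}$ and are bounded at every infinite place.  Each of them can thus take only $O(M)$ values.  The value of $y(\gamma)$ determines $x_0$, and once $x_1$ is chosen we must solve
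\[
x_2^2 - A_1 x_3^2 = r, \qquad r = (x_0^2 - A_1 x_1^2 - 1)/A_2.
\]
There are at most two $x_1$ for which $r = 0$, and each gives $O(M)$ solutions.  If $r \neq 0$, a solution is determined by $M(x_2 + x_3 \sqrt{A_1})$.  This is an algebraic integer in $F(\sqrt{A_1})$ that divides $M^2 r$ and has all conjugates $O(M)$.  The divisor bound gives $O(M^\epsilon)$ choices for the ideal it generates, and Dirichlet's unit theorem gives $O(M^\epsilon)$ admissible generators of each ideal.  Summing over $x_1$ proves the claim.

By Lemma \ref{gap}, the $\gamma$ with $y(\gamma) = 0$ contribute $O(M^{2+\epsilon})$.  In view of (\ref{imbound}), it remains to prove that
\begin{equation}
\label{ysum}
\sum_y \prod_v |\im y_v|^{-1} \ll M^{1+\epsilon},
\end{equation}
where $y$ runs over the nonzero elements of $\gm^{-1}$ with all $|y_v| < 1$.  Lemma \ref{nonreal} gives $M^{-1} \ll |\im y_v| < 1$ for each $v$.  We may therefore divide the sum into $O(M^\epsilon)$ dyadic ranges $r_v \le |\im y_v| < 2 r_v$, with $r_v < 1$ and $\prod_v r_v \gg M^{-1}$.

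Such a range may be covered by $O(M \prod_v r_v)$ rectangular boxes in $\prod_v \C$ whose sides all have length at most $1/2$, and for which the product of the lengths of the imaginary sides is smaller than the lower bound in Lemma \ref{nonreal}.  Applying that lemma to differences, we find that each box contains at most one point of $\gm^{-1}$.  Each dyadic range thus contributes $O(M)$ to (\ref{ysum}).

\end{proof}

We return to (\ref{pretrace}).  Let $\gamma$ be a contributing element with $\sigma(\gamma) \neq 1$ and $\tau_\p * \tau_\q(\gamma) \neq 0$, and let $\gm \, | \, (\p \q)^{2n}$ be the exact denominator of $\sigma(\gamma)$.  Then $\gamma \in \cR(\gm)$.  The double coset of $\operatorname{diag}(p^j, p^{-j})$ in $SL_2(\Q_p)$ contains at least $p^{2j}$ cosets, so that
\[
\vol(U \gamma U) \ge \vol(K_f \gamma K_f) \ge \Nm \gm^2.
\]
As $\tau_\p * \tau_\q$ is constant on $U \gamma U$ and has bounded $L^2$ norm, we have $\tau_\p * \tau_\q(\gamma) \ll \Nm \gm^{-1}$.  Propositions \ref{archamp} and \ref{count} now show that the terms with $\sigma(\gamma) \neq 1$ contribute
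\[
\ll \beta(\nu) \Lambda^{-1} \sum_{\p, \q \in \cP_L} \; \sum_{\gm | (\p \q)^{2n}} \Nm \gm^{1+\epsilon} \ll \beta(\nu) \Lambda^{-1} P^2 L^{4n + \epsilon}.
\]
Because $\beta(\nu) \ll \Lambda^2$, we obtain
\[
|\psi(z)|^2 \ll \Lambda^2 L^\epsilon ( L^{-1} + L^{4n} \Lambda^{-1} ),
\]
and Theorem \ref{rankone} follows on taking $L = \Lambda^{1/(4n+1)}$.

\section{Hecke operators on the cover}
\label{hecke}

In this section we prove Proposition \ref{finiteamp} and Corollary \ref{noncong}.  The first step is to check that $T_\p$ has the same degree as the Hecke operator on $G$ lying below it.  This is a case of the known description of the support of the metaplectic Hecke algebra (see \cite{Mc}), and we give a proof that needs no explicit cocycle.  We fix $\p \in \cP$, and write $t = t_\p$ and $a = a_\p$.

\begin{lemma}
\label{lift}

The element $a$ has the following properties.

\begin{enumerate}[(a)]

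\item It commutes with every $g \in \tG_f$ for which $\pi(g)$ commutes with $t$.

\item $U a^{-1} U = U a U$.

\item $\pi$ is injective on $U a U$.

\end{enumerate}

\end{lemma}

\begin{proof}

Let $t'$ be a lift of $t$, so that $a = t'^n$.  If $\pi(g)$ commutes with $t$, then $g t' g^{-1} = \zeta t'$ for some $\zeta \in \mu$, and taking $n$-th powers gives (a).  If $w \in G(\cO_\p)$ represents the reflection in $\theta$, then $\widetilde{w} t' \widetilde{w}^{-1} = \zeta t'^{-1}$ for some $\zeta \in \mu$.  Hence $\widetilde{w} a \widetilde{w}^{-1} = a^{-1}$, which gives (b).

For (c), let $C = K_f \cap t^n K_f t^{-n}$, and define $\chi : C \rightarrow \mu$ by the condition $a^{-1} \tk a \in \chi(k) U$.  This is a continuous homomorphism, and we claim that it is trivial.  The group $C$ is the product of the prime-to-$\p$ part of $K_f$, on which $\chi$ is trivial by (a), with $C_\p = G(\cO_\p) \cap t^n G(\cO_\p) t^{-n}$.  Let $Z$ be the centraliser of $\theta^\vee$.  The image of $C_\p$ in $G(\F_p)$ is a parabolic subgroup with Levi factor $Z(\F_p)$; see for instance \cite[\S 3]{He}.  As $Z(\cO_\p) \subset C_\p$ surjects onto $Z(\F_p)$, we have $C_\p = Z(\cO_\p) C_\p^+$, where $C_\p^+$ is the preimage in $C_\p$ of the unipotent radical.  The character $\chi$ is trivial on $Z(\cO_\p)$ by (a).  It is trivial on $C_\p^+$ because this is a pro-$p$ group and $p \nmid n$.  This proves the claim.

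Now suppose that $u_1 a u_2 = \zeta u_3 a u_4$ with $u_j \in U$ and $\zeta \in \mu$.  Then $a^{-1} u_3^{-1} u_1 a \in \zeta U$, so that $\pi(u_3^{-1} u_1) \in C$ and $\zeta = \chi( \pi(u_3^{-1} u_1) ) = 1$.

\end{proof}

Let $V_\p$ be the number of cosets of $G(\cO_\p)$ in $G(\cO_\p) t^n G(\cO_\p)$.  Lemma \ref{lift}(c) gives $\vol(UaU) = V_\p$, and so by Lemma \ref{lift}(a) we have
\begin{equation}
\label{Tformula}
R(T_\p) \psi(g) = V_\p^{1/2} \int_{G(\cO_\p)} \psi(g \tk a_\p) dk
\end{equation}
for $\psi \in L^2(Y)$, where $dk$ has mass 1.  This formula does not involve $K_S$.  It also shows that the operators $R(T_\p)$ commute with one another, since $\tk a_\p$ commutes with $\tk' a_\q$ when $k \in G(\cO_\p)$, $k' \in G(\cO_\q)$ and $\p \neq \q$.  They are self-adjoint by Lemma \ref{lift}(b).

\begin{lemma}
\label{Tbound}

We have $\| T_\p \|_1 \ll p^{n(h-1)}$, and $\| T_\p * f \|_2 \ll \| f \|_2$ for all $f \in L^2(\tG_f)$.

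\end{lemma}

\begin{proof}

We use the following facts about the split group $G(F_\p)$, for which see \cite{Mac, Gr}.  If $\xi$ is a fixed dominant cocharacter, the number of cosets in the double coset of $\xi(p)$ is bounded above and below by constant multiples of $p^{2 \langle \rho, \xi \rangle}$.  The Satake transform of its characteristic function is $p^{\langle \rho, \xi \rangle}$ times a Laurent polynomial whose coefficients are fixed polynomials in $p^{-1}$.  The norm of the corresponding convolution operator on $L^2(G(F_\p))$ is the maximum of this transform on the compact dual torus, and so is $O(p^{\langle \rho, \xi \rangle})$.

We take $\xi = n \theta^\vee$.  The number $\langle \rho, \theta^\vee \rangle$ is the height of a coroot, and so is at most $h-1$.  As $\| T_\p \|_1 = V_\p^{1/2}$, the first bound follows.

For the second we may assume that $f \ge 0$.  Let $\pi_*$ denote summation over the fibres of $\pi$.  This respects convolution, and $\| f \|_2 \le \| \pi_* f \|_2 \le n^{1/2} \| f \|_2$ for $f \ge 0$.  Lemma \ref{lift}(c) gives $\pi_* T_\p = V_\p^{-1/2} 1_{K_f t^n K_f}$, and we have just seen that this acts on $L^2(G(\A_f))$ with bounded norm.  Therefore
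\[
\| T_\p * f \|_2 \le \| \pi_* T_\p * \pi_* f \|_2 \ll \| \pi_* f \|_2 \ll \| f \|_2. \qedhere
\]

\end{proof}

\begin{proof}[Proof of Proposition \ref{finiteamp}]

Let $\lambda_\p$ be the eigenvalue of $R(T_\p)$ on $\psi$, which is real.  As in \cite{IS}, we pass to the square of the operator when this eigenvalue is small, and define
\[
\tau_\p = \begin{cases} \lambda_\p^{-1} T_\p & |\lambda_\p| \ge 1/2, \\
(\lambda_\p^2 - 1)^{-1} (T_\p * T_\p - 1_U) & |\lambda_\p| < 1/2. \end{cases}
\]
Property (a) is clear.  Property (c) follows from Lemma \ref{Tbound}, because $\tau_\p$ is a polynomial in $T_\p$ of degree at most 2 with bounded coefficients.

The lattice $\cO_\p^m$ is the direct sum of its weight spaces under $\theta^\vee$, and so (\ref{level}) gives $\sigma(t^n) \in \p^{-nb} M_m(\cO_\p)$.  This proves all of (b) except the vanishing of $\tau_\p$ on $\pi^{-1}(K_f) = \mu U$.  The function $T_\p$ vanishes there because $t^n \notin K_f$.  For $\zeta \in \mu$, Lemma \ref{lift}(b) gives
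\[
T_\p * T_\p(\zeta) = V_\p^{-1} \vol( UaU \cap \zeta UaU ).
\]
By Lemma \ref{lift}(c), this is 1 if $\zeta = 1$ and 0 otherwise.  Hence $T_\p * T_\p - 1_U$ also vanishes on $\mu U$.

\end{proof}

\begin{proof}[Proof of Corollary \ref{noncong}]

Let $G = SL_N$, and let $\tG_f$ be the completion of $G(F)$ in the topology for which the finite index subgroups of $SL_N(\cO)$ form a base of neighbourhoods of the identity.  The theorem of Bass, Milnor and Serre \cite{BMS} (see also \cite[\S\S 2--3]{PR}) states that $\tG_f \rightarrow G(\A_f)$ is a central extension whose kernel is isomorphic to the group of roots of unity in $F$.  The closure $U$ of $\Gamma$ in $\tG_f$ is compact and open, and $G(F) \cap U = \Gamma$.  As $G(F)$ is dense in $\tG_f$, we have
\[
G(F) \backslash \tG / K_\infty U = \Gamma \backslash G_\infty / K_\infty = Y.
\]
The discrete spectrum of $L^2(Y)$ is the orthogonal sum of the joint eigenspaces of the invariant differential operators, which are finite dimensional.  The commuting self-adjoint operators $R(T_\p)$ preserve each of these spaces.  We may therefore choose an orthonormal basis of Hecke-Maass forms, and Theorem \ref{main} applies to them.

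\end{proof}

\section{Bounds for the spectral projector}
\label{kernel}

It remains to prove Proposition \ref{archamp}.  We shall construct $k^0$ as a product of functions $k_v^0$, and so we fix a place $v$.  We begin with the decay of the spherical function.

\begin{lemma}
\label{spherical}

Let $H$ lie in a fixed compact subset of $\ga_v$.  For all $\xi \in \ga_v^*$ we have
\[
\varphi_\xi(\exp H) \ll (1 + \| \xi \| \| H \|)^{-1/2}.
\]
If $\xi / \| \xi \|$ lies in a fixed compact set of regular elements, the exponent $1/2$ may be replaced by $h-1$.

\end{lemma}

\begin{proof}

The first bound is Theorem 2 of Blomer and Pohl \cite{BP}, which was also proved by Matz and Templier \cite{MT}.  Under the regularity assumption, Theorem 1.3 of Marshall \cite{Ma1} states that
\[
\varphi_\xi(\exp H) \ll \prod_{\alpha > 0} (1 + \| \xi \| |\alpha(H)|)^{-m(\alpha)/2},
\]
and in our case $m(\alpha) = 2$.  We may assume that $H$ is dominant, and choose a simple root $\alpha_1$ with $\alpha_1(H) \gg \| H \|$.  To any positive root other than $\theta$ one may add a simple root and obtain a root.  As $\theta$ has height $h-1$, there is a chain of distinct roots $\alpha_1, \alpha_2, \ldots, \alpha_{h-1} = \theta$ whose successive differences are simple.  They all satisfy $\alpha_j(H) \ge \alpha_1(H)$, and keeping only these factors gives the second bound.

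\end{proof}

To allow for nontempered $\nu_v$, we use the construction of Brumley and Marshall \cite{BrM}, as in \cite[\S 3.1]{Ma2}.  Because $\psi$ generates a unitary representation, we have $\| \im \nu_v \| \le C_0$ for a constant $C_0$ depending only on $G$.  Choose $r > 0$ so that $|W| (e^{r C_0} - 1) \le 1/2$.  Let $\phi \in C^\infty_0(\ga_v)$ be a non-negative function of integral 1 that is supported in the ball of radius $r$, and whose Fourier transform $\widehat{\phi}$ is non-negative on $\ga_v^*$.  Define
\[
\Phi(\xi) = \sum_{w \in W} \widehat{\phi}( w \xi - \re \nu_v ).
\]
For real $\xi$ and $\xi'$ we have $|\widehat{\phi}(\xi + i \xi') - \widehat{\phi}(\xi)| \le e^{r \| \xi' \|} - 1$.  Since $\Phi(\re \nu_v) \ge \widehat{\phi}(0) = 1$, it follows that $|\Phi(\nu_v)| \ge 1/2$.

By Gangolli's Paley-Wiener theorem \cite{Ga}, there is a smooth $K_v$-biinvariant function $k_v^0$, supported where $d_v \le r$, such that
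\[
\int_{G_v} k_v^0(g) \varphi_\xi(g) dg = \Phi(\xi) / \Phi(\nu_v).
\]
We then have $R(k_v^0) \psi = \psi$.  The function $k_v = k_v^0 * (k_v^0)^*$ is supported where $d_v \le 2r$, and its spherical transform on $\ga_v^*$ is $|\Phi(\xi) / \Phi(\nu_v)|^2$.

Let $\beta_v$ be the factor of $\beta$ at $v$.  The Plancherel density of $G_v$ is $O(\beta_v(\xi))$, and $\beta_v(\xi) / \beta_v(\nu_v)$ is bounded by a polynomial in $\| \xi - \re \nu_v \|$.  Spherical inversion, Weyl invariance, and the rapid decay of $\widehat{\phi}$ therefore give
\begin{equation}
\label{inversion}
k_v(g) \ll_A \beta_v(\nu_v) \int_{\ga_v^*} (1 + \| \xi - \re \nu_v \|)^{-A} |\varphi_\xi(g)| d\xi
\end{equation}
for every $A$.  We claim that
\begin{equation}
\label{kv}
k_v(g) \ll \beta_v(\nu_v) \big( 1 + (1 + \| \nu_v \|) d_v(g) \big)^{-\kappa}.
\end{equation}
We may assume that $d_v(g) \le 2r$.  If $\| \nu_v \|$ is bounded, (\ref{kv}) follows from the trivial bound $|\varphi_\xi| \le 1$.  If $\| \nu_v \|$ is large, the same bound shows that the region $\| \xi - \re \nu_v \| \ge \| \nu_v \|^{1/2}$ contributes $O(\| \nu_v \|^{-\kappa})$ to the integral in (\ref{inversion}).  On the complement we have $\| \xi \| \gg \| \nu_v \|$, and if $\nu$ is $\eta$-regular then $\xi / \| \xi \|$ lies in a compact set of regular elements depending only on $\eta$.  Lemma \ref{spherical} now gives (\ref{kv}).

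We take $k^0 = \prod_v k_v^0$, and let $B$ be the set on which $d_v \le 2r$ for all $v$.  As
\[
\prod_v \big( 1 + (1 + \| \nu_v \|) d_v(g) \big) \ge 1 + \Lambda d(g),
\]
multiplying the bounds (\ref{kv}) proves Proposition \ref{archamp}.

\end{document}
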